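\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}
\title[Very ampleness over ruled surfaces]{The Alzati--Besana criteria for very ampleness over ruled surfaces: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The very ampleness criterion of Alzati and Besana for rank $2$ vector bundles over rational ruled surfaces is shown to be false as stated. A short argument proves that, under only part of its assumptions, the bundle is very ample if and only if it is ample on the minimal section. The companion criteria over elliptic ruled surfaces and over $\FF_1$ are also given in sharp form, and the existence of the scrolls of degree $10$ and $11$ over $\FF_1$ is recovered.
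\end{abstract}

\maketitle

\section{Introduction.}

A vector bundle $\E$ on a smooth projective variety $Y$ is called very ample when the sections of $\OO_{\PP(\E)}(1)$ embed $\PP(\E)$, which then becomes a linear scroll over $Y$. The main theorem of Alzati and Besana, \cite[Theorem 4.2]{ab}, asserts that a rank $2$ bundle on a Hirzebruch surface $\FF_e$, given by a non trivial extension $0\to L\to\E\to M\otimes\I_W\to0$, is very ample as soon as six conditions hold. Their argument glues sections, one component at a time, along a union of $z$ ruled surfaces in $\PP(\E)$.

That statement cannot be proved as it stands, because it is false. The bundle $\OO(C_0)\oplus\OO(3C_0+8f)$ on $\FF_1$ satisfies all its assumptions and has a summand of degree $-1$ on the minimal section $C_0$, see Example \ref{counter}. We prove the theorem in every case in which its conclusion is true: \emph{under its assumptions, $\E$ is very ample if and only if $\E_{|C_0}$ is ample.} No extra condition is needed when $LC_0>0$, and in particular when $z=1$. Two of the six conditions, and half of a third, are superfluous.

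The proof uses no gluing and no Bertini theorem. The single vanishing $h^1(\E(-2f))=0$ places $\PP(\E)$ inside a rational normal scroll, and this vanishing is deduced from the cohomology of line bundles on $\FF_e$.

Section 3 contains two elementary very ampleness tests. Section 4 contains the main result, Theorem \ref{main}, and the counterexample. The proof of Theorem \ref{main} depends only on Section 2 and Proposition \ref{scroll}. The other sections deal with the remaining criteria of \cite{ab} over ruled surfaces. Section 5 corrects the elliptic criterion \cite[Theorem 5.2]{ab}, which fails for the same reason. Section 6 proves \cite[Theorem 6.6]{ab}, and shows that \cite[Theorem 6.9]{ab} holds for the general extension, though not for all. This is enough for the existence result of Section 7. Statements of \cite{ab} are numbered as in the arXiv version.

After \cite{ab}, the closest work is that of Besana, Fania and Flamini, \cite{bff}. They apply \cite[Theorem 4.2]{ab} to a family which contains our counterexample. They write its members as extensions of line bundles, split when $e\le2$, and from very ampleness they deduce an inequality which is not among their assumptions. The counterexample is thus implicit in their computations, although the conflict is not pointed out there, see Remark \ref{rembff}.

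\section{Notation and background}

We work over $\mathbb{C}$. Line bundles are written additively, and juxtaposition denotes intersection. The following notation is used:

\begin{itemize}
\item $\rho:Y\to C$: a geometrically ruled surface of invariant $e$, with canonical divisor $K$;
\item $C_0,f$: a section with $C_0^2=-e$, and a fibre;
\item $\pi:X=\PP(\E)\to Y$: the bundle of one-dimensional quotients of a vector bundle $\E$, with tautological line bundle $T$;
\item $W$: a finite reduced subscheme of $Y$, possibly empty, of length $w$;
\item $lm(W)$: the largest number of points of $W$ on one fibre of $\rho$;
\item $X^{[2]}$: the set of subschemes of $X$ of length $2$.
\end{itemize}

The system $|T|$ \emph{separates} $\xi$ if $H^0(T)\to H^0(T_{|\xi})$ is onto. Thus $\E$ is very ample exactly when $|T|$ separates all $\xi\in X^{[2]}$. A bundle on $\PP^1$ is ample, or equivalently very ample, when all its summands have positive degree.

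Our rank $2$ bundles come with an exact sequence
\begin{equation}\label{ext}
0\to L\to\E\to M\otimes\I_W\to0,
\end{equation}
where $L$ and $M$ are line bundles. Then $W$ is the zero scheme of $L\to\E$. On a fibre containing $k$ points of $W$, the bundle $\E$ is therefore an extension of $\OO_{\PP^1}(Mf-k)$ by $\OO_{\PP^1}(Lf+k)$. Hence
\begin{equation}\label{fibres}
Lf>0,\quad Mf>lm(W)\quad\Longrightarrow\quad\E\text{ is ample on every fibre.}
\end{equation}

\begin{lemma}\label{line}
Let $N$ be a line bundle on $\FF_e$.
\begin{itemize}
\item[a)] If $Nf=-1$, then $h^1(N)=0$.
\item[b)] If $Nf\ge0$, then $h^1(N)=0$ if and only if $NC_0\ge-1$.
\item[c)] If $Nf\ge0$ and $NC_0\ge0$, then $|N|$ has no base points.
\end{itemize}
\end{lemma}

\begin{proof}
Write $N=aC_0+bf$ with $a\ge-1$. Then $R^1\rho_*N=0$ and $\rho_*N=\bigoplus_{i=0}^a\OO_{\PP^1}(b-ie)$. This sum is empty if $a=-1$. Otherwise its smallest degree is $b-ae=NC_0$, and $\rho^*\rho_*N\to N$ is onto.
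\end{proof}

\section{Two classical tools}

The first test pushes the problem down to the base curve. The device is a familiar one, see for instance \cite{bu} for line bundles on ruled varieties.

\begin{proposition}\label{scroll}
Let $\E$ be a vector bundle on $Y$ which is ample on every fibre. Assume $h^1(\E(-\rho^*\dd))=0$ for all effective divisors $\dd$ of degree $2$ on $C$. Then $\E$ is very ample.
\end{proposition}

\begin{proof}
Each $\E_{|f}$ is very ample and has no $H^1$. So $V=\rho_*\E$ is a vector bundle with fibres $H^0(\E_{|f})$, and $\rho^*V\to\E$ defines a $C$-morphism $X\to\PP(V)$ which pulls $\OO(1)$ back to $T$. It is a closed embedding, because it is one over each point of $C$.

It remains to see that $V$ is very ample. Any $\xi\in\PP(V)^{[2]}$ lies in $\PP(V_{|\dd})\simeq\dd\times\PP^n$ for some $\dd$, and is separated there by $\OO(1)$. The separating sections lift to $\PP(V)$, since $h^1(V(-\dd))=h^1(\E(-\rho^*\dd))=0$.
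\end{proof}

The second test is needed only in Sections 5 and 6. It is a residuation argument in the spirit of the Alexander--Bauer lemma, \cite[Lemma 4.1]{cfhr}. The map $L\to\E$ in (\ref{ext}) defines the divisor $S=\PP(M\otimes\I_W)\in|T-\pi^*L|$. This surface is the blow up of $Y$ at $W$, and $T_{|S}$ is the pull back of $M$ minus the exceptional divisor.

\begin{proposition}\label{residual}
Assume that $|L|$ has no base points, that $h^1(L)=0$ and that $T_{|S}$ is very ample. Then $|T|$ separates every $\xi\in X^{[2]}$ which lies in a fibre of $\pi$ or is separated by $|\pi^*L|$. In particular $\E$ is very ample if $L$ is.
\end{proposition}

\begin{proof}
As $h^1(L)=0$, the sequence
\[
0\to H^0(\pi^*L)\to H^0(T)\to H^0(T_{|S})\to0
\]
is exact. So $|T|$ has no base points, on $S$ or off $S$, and it therefore embeds each fibre of $\pi$. Now let $|\pi^*L|$ separate $\xi$, and let $\xi'\subseteq\xi$ be defined by $(\I_\xi:\I_S)$. The sequence above maps to the exact sequence
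\[
0\to H^0(\pi^*L_{|\xi'})\to H^0(T_{|\xi})\to H^0(T_{|\xi\cap S})\to0 .
\]
The two outer maps are onto, hence so is the middle one.
\end{proof}

\section{The criterion over rational ruled surfaces}

Let $Y=\FF_e$ and let $\E$ be given by (\ref{ext}). Fix integers $x\ge e+2$ and $z\ge1$, and put $H=C_0+xf$, so that $H^2=2x-e\ge x$. The conditions of \cite[Theorem 4.2]{ab}, where (\ref{ext}) is also supposed not to split, are:

\begin{itemize}
\item[1)] $LH>0$ and $MH>2$;
\item[2)] $Lf>0$ and $Mf>lm(W)$;
\item[3)] $h^1(L-zH)=h^1(M-zH)=0$;
\item[4)] $h^1(L-zH-f)=h^1(M-zH-f)=0$;
\item[5)] $W$ imposes independent conditions on $H^0(M-zH)$, and on $H^0(M-zH-f)$;
\item[6)] $(L+M)H\ge2(z-1)H^2$.
\end{itemize}

\begin{theorem}\label{main}
Assume \textup{2), 3), 6)} and the first half of \textup{5)}. Then:
\begin{itemize}
\item[i)] $\E$ is very ample if and only if $\E_{|C_0}$ is ample;
\item[ii)] if \textup{(\ref{ext})} does not split and $LC_0>0$, then $\E$ is very ample. The inequality $LC_0>0$ is automatic when $z\le Lf$, in particular when $z=1$.
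\end{itemize}
\end{theorem}

\begin{proof}
Let $N,N'$ be $L,M$ in either order. We first show that
\begin{equation}\label{key}
NC_0\le0\quad\Longrightarrow\quad Nf<z\ \text{ and }\ Nf\le N'f .
\end{equation}
Since $(N-zH)C_0\le-2$, assumption 3) and Lemma \ref{line} give $Nf<z$. Hence $NH=NC_0+xNf\le(z-1)H^2$, and $N'H\ge(z-1)H^2$ by 6). Put $G=K+zH-N'$. As $KH=-H^2-2$, we get $GC_0+xGf=GH\le-2$. But $h^1(G)=0$ by 3) and Serre duality, so Lemma \ref{line} forces $Gf<0$. This says that $N'f\ge z-1\ge Nf$.

i) The condition is clearly necessary. Assume that $\E_{|C_0}$ is ample. By (\ref{fibres}) and Proposition \ref{scroll} it is enough to prove $h^1(\E(-2f))=0$. For $j\ge0$ put $D_j=jC_0+2f$. Since $D_jC_0\le2$, the last term of
\[
0\to\E(-D_{j+1})\to\E(-D_j)\to\E(-D_j)_{|C_0}\to0
\]
has no $H^1$. So it is enough to find one $j\ge0$ with $h^1(\E(-D_j))=0$. Take
\[
j=0\ \text{ if }LC_0>0,\qquad j=Lf+1\ \text{ if }LC_0\le0 .
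\]
Then $h^1(L-D_j)=0$ by Lemma \ref{line}, while $j\le z$ and $j\le Mf+1$ by (\ref{key}). In view of (\ref{ext}), it remains to show that $h^1((M-D_j)\otimes\I_W)=0$.

\textbf{Case 1:} $Mf\ge z$. Write $M-D_j=(M-zH)+R$. The divisor $R=zH-D_j$ has $Rf\ge0$ and $RC_0\ge0$. By 3) and Lemma \ref{line}, $h^1(M-D_j)=0$ and $R$ has a section vanishing at no point of $W$. Multiplying by this section, we see from 5) that $W$ imposes independent conditions on $H^0(M-D_j)$. The vanishing follows.

\textbf{Case 2:} $Mf<z$. Then $H^0(M-zH)=0$, so $W=\emptyset$ by 5). Thus $M$ is a quotient of $\E$, and $MC_0>0$. Now $(M-D_j)f\ge-1$ and $(M-D_j)C_0\ge-1$, and Lemma \ref{line} gives the vanishing.

ii) Here $j=0$, so the argument above needs the ampleness of $\E_{|C_0}$ only to get $MC_0>0$ when $W=\emptyset$. If $W=\emptyset$ and $MC_0\le0$, then $(L-M)C_0>0$, and $(L-M)f\ge0$ by (\ref{key}). Hence $h^1(L-M)=0$ and (\ref{ext}) splits, which is excluded. The last assertion is contained in (\ref{key}).
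\end{proof}

Subtracting $C_0$ until the degree on the fibres reaches $-1$ is a known way to compute the cohomology of a line bundle on $\FF_e$, see the proof of \cite[Theorem 2.1]{ch}. Above it is applied to $\E$, in order to make $L$ disappear.

The condition on $C_0$ does not follow from 1)--6).

\begin{example}\label{counter}
Let $e=1$, $x=3$, $z=2$ and
\[
\E=\OO_Y(C_0)\oplus\OO_Y(3C_0+8f),\qquad L=C_0-f,\qquad M=3C_0+9f .
\]
A general section of $\E(-L)=\OO_Y(f)\oplus\OO_Y(2C_0+9f)$ vanishes on a reduced scheme $W$ made of two points of one fibre. Its Koszul complex gives a sequence (\ref{ext}), which does not split because $W\ne\emptyset$.

We have $LH=1$, $MH=15$ and $H^2=5$, which gives 1) and 6). We have $Lf=1$ and $Mf=3>2=lm(W)$, which gives 2). The divisors $L-2H$ and $L-2H-f$ have degree $-1$ on the fibres, while $M-2H=C_0+3f$ and $M-2H-f=C_0+2f$ are very ample and have no $H^1$. This gives 3), 4) and 5). However
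\[
\E_{|C_0}=\OO_{\PP^1}(-1)\oplus\OO_{\PP^1}(5),
\]
so $\E$ is not even nef.

These are the data of the example of degree $43$ which closes \cite[Section 4]{ab}. The step of the original proof that fails is the extension of sections from $\gamma_1$ to $\gamma_1\cup\gamma_2$, for smooth curves $\gamma_i\in|H|$. The summand $\OO_Y(C_0)$ has three independent sections on $\gamma_1$, but only one on $\gamma_1\cup\gamma_2$, since $C_0-2H$ has no cohomology.

The construction works for all $e\ge0$ and $z\ge2$. Take $x=e+2$, $L=(z-1)C_0-f$, $M=(z+1)C_0+bf$ with $b\gg0$, and $\E=(L+f)\oplus(M-f)$.
\end{example}

\begin{remark}\label{rembff}
In \cite[Section 3]{bff} the criterion is applied with $L=C_0+b_lf$ and $b_l>-2$, and $b_l\ge e$ is then deduced from very ampleness. The theorems on Hilbert schemes in \cite[Section 4]{bff} assume $b_l\ge2e+3$. There $LC_0>0$, so Theorem \ref{main} ii) supplies the very ampleness they need.
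\end{remark}

\section{The criterion over elliptic ruled surfaces}

Now let $C$ be elliptic and $Y=\PP(\mathcal{F})$, with $\mathcal{F}$ normalized. For a bundle $V$ on $C$ let $\mu^-(V)$ be the least slope of a quotient bundle of $V$. We use these standard facts, see \cite{at}, \cite{bu}:
\begin{itemize}
\item $\mu^-(V)>0$ implies $h^1(V)=0$, which implies $\mu^-(V)\ge0$;
\item $\mu^-(V\otimes V')=\mu^-(V)+\mu^-(V')$ and $\mu^-(S^aV)=a\mu^-(V)$;
\item $\mu^-(V')\ge\mu^-(V)$ if there is a generically surjective map $V\to V'$;
\item indecomposable bundles are semistable.
\end{itemize}
For $N\equiv aC_0+bf$ put $\nu(N)=b+a\mu^-(\mathcal{F})$. This is additive in $N$, and equals $\mu^-(\rho_*N)$ when $a\ge0$. One has $\mu^-(\mathcal{F})=-e$ if $e\ge0$ and $\mu^-(\mathcal{F})=1/2$ if $e=-1$, so $\nu(K)\ge0$.

\begin{lemma}\label{slopes}
Let $N,A,B$ be line bundles on $Y$.
\begin{itemize}
\item[a)] If $Nf\ge-1$ and $\nu(N)>0$, then $h^1(N)=0$. If $Nf\ge0$ and $h^1(N)=0$, then $\nu(N)\ge0$.
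\item[b)] If $\E$ is ample on every fibre and $\mu^-(\rho_*\E)>2$, then $\E$ is very ample.
\item[c)] If $0\to A\to\E\to B\to0$ is exact, $Af>0$, $\nu(A)>2$ and $B$ is very ample, then $\E$ is very ample.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) holds because $h^1(N)=h^1(\rho_*N)$, and b) follows from Proposition \ref{scroll}. In c), $A$ is very ample and $h^1(A)=0$ by b) and a), so Proposition \ref{residual} applies.
\end{proof}

Fix a line bundle $H\equiv C_0+xf$, a fibre $f$ and an integer $z\ge1$, so that 2)--5) make sense. All the assumptions below are implied by those of \cite[Theorem 5.2]{ab}.

\begin{theorem}\label{elliptic}
Let $\E$ be given by \textup{(\ref{ext})}. Assume $\nu(H)>1$, conditions \textup{2)--5)}, and
\begin{equation}\label{six}
(L+M)H\ge2(z-1)H^2+2z .
\end{equation}
Then $\E$ is very ample if and only if all its quotient line bundles are very ample. If $z\le\min\{Lf,Mf\}$, in particular if $z=1$, then $\E$ is very ample.
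\end{theorem}

\begin{proof}
A quotient line bundle is the restriction of $T$ to a section of $\pi$, so the condition is necessary. For the converse put $Z=zH+f$ and $\G=\E(-Z)$. Then $\nu(Z)>2$, and $h^1(\G)=0$ by 4) and 5). By the Leray sequence, $h^1(\rho_*\G)=h^0(R^1\rho_*\G)=0$. Let $(p,q)$, with $p\ge q$, be the splitting type of $\E$ on a general fibre.

\textbf{Case 1:} $q\ge z$. The map $\rho_*\G\otimes\rho_*\OO_Y(Z)\to\rho_*\E$ is generically onto. So $\mu^-(\rho_*\E)\ge\nu(Z)>2$, and $\E$ is very ample, with no assumption on its quotients. As $q\ge\min\{Lf,Mf\}$, this proves the last assertion.

\textbf{Case 2:} $p\ge z>q$. The sheaf $R^1\rho_*\G$ has no sections, hence no torsion, so $h^1$ of $\G$ is the same on all fibres. A fibre of type $(p+k,q-k)$ with $k>0$ would increase it. Thus all fibres have type $(p,q)$. As in \cite{b}, $A=\rho^*\rho_*(\E(-pC_0))\otimes\OO_Y(pC_0)$ is then a line subbundle of $\E$, with $Af=p$, and its quotient $B$ has $Bf=q$. From $h^0(B-Z)=0$ we get $h^1(A-Z)=0$. So $\nu(A)\ge\nu(Z)>2$, and Lemma \ref{slopes} c) applies.

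\textbf{Case 3:} $p<z$. Then $1\le Lf\le z-1$ and $h^0(\E(-zH))=0$. By 3), $h^0((M-zH)\otimes\I_W)=0$, so $h^0(M-zH)\le w$. If $Mf\ge z$, then 4) and 5) would give $h^0(M-zH)>h^0(M-Z)\ge w$. Hence $Mf\le z-1$, and $W=\emptyset$ by 5). By Lemma \ref{slopes} c) we may assume $\nu(L)\le2$.

Every $N$ satisfies $NH=\nu(N)+tNf$, where $t=H^2-\nu(H)>0$. So $LH\le2+(z-1)t<(z-1)H^2+1$, and $MH\ge(z-1)H^2+2z$ by (\ref{six}). Since $KH=-H^2$, the divisor $G=K+zH-M$ has $GH<0$. It also has $h^1(G)=0$, so $Gf<0$ by Lemma \ref{slopes} a). Thus $Mf=z-1$, and $\nu(M)=MH-(z-1)t>2\ge\nu(L)$.

If $Lf<Mf$, Lemma \ref{slopes} a) gives $h^1(L-M)=h^1(K+M-L)=0$, so $\E$ is decomposable. If $Lf=Mf$, then $\E(-(z-1)H)$ is trivial on every fibre. It is then of the form $\rho^*U$, with $\deg U\ge2z\ge4$ by (\ref{six}). Either $U$ is semistable, so that $\mu^-(\rho_*\E)\ge2+(z-1)\nu(H)>2$ and Lemma \ref{slopes} b) applies, or $\E$ is again decomposable. Finally, a decomposable $\E$ is by assumption a sum of two very ample line bundles, and so it is very ample.
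\end{proof}

\begin{remark}
If $e\ge0$ then $\nu(B)=BC_0$, so the condition in Theorem \ref{elliptic} amounts to the very ampleness of $\E_{|C_0}$. On no $Y$ can it be dropped. Take $x=e+4$, $z=2$, $L=C_0-f$ and $M=3C_0+bf$ with $b\gg0$. As in Example \ref{counter}, $\E=\OO_Y(C_0)\oplus(M-f)$ satisfies 2)--5) and (\ref{six}). It also satisfies the remaining assumptions of \cite[Theorem 5.2]{ab}, since $\nu(H)\ge3$, $LH\ge3$ and $MH\ge5$. But $\OO_Y(C_0)$ has degree at most $1$ on the elliptic curve $C_0$, so it is not very ample.
\end{remark}

\section{Bundles over $\FF_1$ from points in general position}

Let $s:Y=\FF_1\to\PP^2$ be the blow up of a point $P_0$. Let $L=C_0+(5-h)f$ and $M=2C_0+hf$, and let $W$ consist of $h+y$ points off $C_0$. We take \emph{general position} in its usual sense: no three points of $\{P_0\}\cup s(W)$ are collinear, and no six lie on a conic. This is what \cite[Definition 6.1]{ab} gives when it is applied to subsets of three and six points.

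By the Griffiths--Harris criterion, \cite[Theorem 3.13]{dl}, a locally free extension (\ref{ext}) exists if and only if every section of $K+M-L$ vanishing at all but one of the points of $W$ vanishes on $W$. Here $K+M-L$ has no sections. So the locally free extensions form a non empty open subset of $\mathrm{Ext}^1(M\otimes\I_W,L)$. Let $\E_y$ be any of them. It has $c_1=3C_0+5f$ and $c_2=8+y$.

\begin{theorem}\label{general}
Let $W$ be in general position.
\begin{itemize}
\item[i)] If $h=3$ and $-2\le y\le2$, then $\E_y$ is very ample.
\item[ii)] If $h=4$ and $y=3$, then $\E_3$ is very ample if and only if it is ample on $C_0$. This holds for the general extension, but not for every locally free one.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S$ be as in Proposition \ref{residual}. It is the blow up of $\PP^2$ at $h+y+1$ points.

i) The line bundle $L=C_0+2f$ is very ample and $h^1(L)=0$. Since $M=-K$, we have $T_{|S}=-K_S$. This is very ample for at most six points in general position, \cite[Theorem V.4.6]{h}. Proposition \ref{residual} concludes.

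ii) We first show that $T_{|S}=-K_S+f$ is very ample. The cubics through the eight points form at least a pencil, and by general position they are all irreducible. So any fixed component of $|-K_S|$ is an exceptional curve, and $-K_S$ is nef, with $K_S^2=1$. Thus $T_{|S}=K_S+N$, where $N=-2K_S+f$ is nef and $N^2=12\ge10$. By Reider's theorem, \cite[Theorem 1]{r}, $K_S+N$ is very ample unless some effective divisor $\Gamma\ne0$ has
\[
(N\Gamma,\Gamma^2)\in\{(0,-1),\ (0,-2),\ (1,0),\ (1,-1),\ (2,0)\}.
\]
Since $-K_S$ and $f$ are nef and $K_S\Gamma\equiv\Gamma^2\pmod2$, each case forces $K_S\Gamma=0$. Then $\Gamma^2$ is even, and negative by the Hodge index theorem. This leaves only $(0,-2)$, where $f\Gamma=0$. But $lm(W)=1$, so $-K_S$ is positive on every component of every fibre of $S\to\PP^1$. Hence there is no such $\Gamma$.

Now $L=s^*\OO_{\PP^2}(1)$ separates every length $2$ subscheme of $Y$ not contained in $C_0$. By Proposition \ref{residual}, $|T|$ separates every $\xi\not\subset\pi^{-1}(C_0)$. Next, $L-C_0=f$ and $M-C_0=C_0+4f$ have no $H^1$. Moreover $W$ imposes independent conditions on $C_0+4f$: given six of its points, the line through two of them and the fibres through the other four miss the seventh. So $h^1(\E_3(-C_0))=0$, and all sections of $\E_{3|C_0}$ lift to $Y$. This proves the equivalence.

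The bundle $\E_{3|C_0}$ is an extension of $\OO_{\PP^1}(2)$ by $\OO_{\PP^1}$, so it is ample exactly when this extension does not split. Note that $L-M=K+C_0$. Applying $\mathrm{Hom}(\I_W,-)$ to $0\to K\to K+C_0\to K_{C_0}\to0$ gives the exact sequence
\[
\mathrm{Ext}^1(\I_W,K)\xrightarrow{\ u\ }\mathrm{Ext}^1(\I_W,L-M)\xrightarrow{\ r\ }H^1(K_{C_0})\to\mathrm{Ext}^2(\I_W,K),
\]
where $r$ restricts extensions to $C_0$. The last term is dual to $H^0(\I_W)=0$. So $r\ne0$, and the general extension is ample on $C_0$. On the other hand, the Griffiths--Harris criterion gives a locally free class $\eta\in\mathrm{Ext}^1(\I_W,K)$, because a constant vanishing at six points is zero. The map $K\to K+C_0$ is an isomorphism near $W$, so $u(\eta)$ is locally free too, and it splits on $C_0$.
\end{proof}

\section{Existence of some $3$-folds}

The existence statement \cite[Corollary 7.1]{ab} survives the corrections.

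\begin{corollary}
There are linearly normal $3$-fold scrolls $\PP(\E)$ over $\FF_1$ with $c_1(\E)=3C_0+5f$, of degree $11$ with $c_2(\E)=10$, and of degree $10$ with $c_2(\E)=11$.
\end{corollary}

\begin{proof}
In Theorem \ref{general} take any $\E_2$ with $h=3$, and a general $\E_3$ with $h=4$. The degree is $c_1^2-c_2=13-y$.
\end{proof}

\end{document}
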